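# The Limiting Phase Diagram of Rank-One Signal Recovery in Sparse Wishart Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the leading eigenpairs of $A=X^\top X+(\theta/N)xx^\top$ as $N\to\infty$, where $X$ is the weighted biadjacency matrix of a bipartite configuration model with bounded degrees. This model was previously treated by the replica method, with the bulk transition known only for biregular graphs and the recovery threshold only for centred signals. We prove that the bulk edge of the noise is $\lambda_{\rm b}=w^2(\sqrt{k_{\max}-1}+\sqrt{s_{\max}-1})^2$, where $w$ is the largest modulus of a weight. There is at most one noise outlier, and it sits where an explicit Bessel-kernel operator has norm one. For a signal of arbitrary mean we then obtain all the outliers of $A$, their overlaps with the signal and the laws of their eigenvector components. For a centred signal, the overlap jumps at the bulk transition unless all degrees are maximal or zero and $|W|$ is constant. For the truncated Poisson parameters studied earlier, the noise outlier does not survive the limit, and the limiting threshold lies far above the finite-size one. The main tool is an edge-deletion argument that excludes unexpected outliers without the trace method.

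## 1. Introduction

Principal Component Analysis estimates a signal $x\in\mathbb R^N$ by the top eigenvector of an observation

$$A=J+\frac{\theta}{N}xx^\top .\tag{1}$$

For dense noise $J$, this succeeds above the BBP threshold in the signal strength $\theta$ [2, 3].

Forer, Adomaityte and Vivo [1] studied (1) with $J=X^\top X$ and $X$ of finite connectivity. Using replicas, they derived Recursive Distributional Equations (RDEs) for the top eigenpair. For centred signals they obtained the threshold $\theta_{\rm crit}=1/(\sigma_x^2Q(\lambda_{\theta=0}))$, where $Q$ is an averaged resolvent and $\lambda_{\theta=0}$ is the top eigenvalue of the noise. They left open:

- the bulk edge $\lambda_{\rm b}$ and the bulk transition $\theta_{\rm b}$ for general degrees;
- whether the overlap formula extends to the second eigenvector;
- the case of a signal with non-zero mean;
- the case of a sparse signal.

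We answer these questions and prove the RDE description. The difficult step concerns the noise alone. Local convergence of the graph cannot see finitely many eigenvalues, so it does not determine $\lambda_{\theta=0}$. Already for biregular graphs, bounding the second eigenvalue is a form of Friedman's theorem [14, 15]. We prove such a theorem for arbitrary bounded degree distributions and random weights.

The outcome also corrects the expected picture. An intermediate phase, in which the signal eigenvalue lies between the bulk and a noise outlier, was expected in [1] for general degrees. In the limit it occurs only under an explicit condition, which fails for the Poissonian examples of Section 5.1.

Section 2 reviews earlier work and Section 3 defines the model. Section 4 states the results, which Section 5 specialises to two families of degrees. Section 6 draws a consequence for population dynamics, and Section 7 concludes. The proofs are in the Appendices.

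## 2. Literature review

Benaych-Georges and Nadakuditi [3] reduce a spiked problem to a scalar equation once the extreme eigenvalues of the noise are known. We use this reduction in the spectral-measure form of Noiry [4]. Dumitriu, Flynn and Wang [5] prove a BBP transition for sparse Wigner noise whose mean degree is much larger than $\log N$. Bocchi et al. [6] explain that the overlap jumps when the Stieltjes transform has a finite derivative at the edge. Casaburi and Vivo [7] use replicas to classify transitions for Euclidean noise, including signals of non-zero mean.

At finite connectivity, top eigenpairs have been computed by cavity and replica methods, both without a spike [8–10] and with one [1, 11]. For the Anderson model on random regular graphs, Biroli, Semerjian and Tarzia [12] found by the cavity method that the isolated eigenvalue merges with the band edge at a critical disorder. That edge is a Lifshitz edge, created by rare regions [13]. Result 4.1 establishes the analogous alternative in our model.

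The rigorous results closest to ours concern regular graphs [14], biregular graphs [15] and random lifts [16, 17]. Bowen [18] recently located the outliers of a degree-regular block model by the polynomial method. For irregular configuration models, Dogon and Maor [19] obtain the lower bound on the second normalised eigenvalue that follows from the limiting spectral law [30], and note that this does not prove convergence. We know of no earlier theorem giving the limits of the top two eigenvalues in the setting of Section 3.

Several ingredients are borrowed. Resampling edges is central in Huang and Yau [20], and counting approximate eigenvectors is central in Backhausz and Szegedy [21]. Bounding a spectral radius by orienting edges follows Hayes [22]. Bessel kernels appear in the sparse-matrix equations of Rodgers and Bray [23] and in Mayer's transfer operator for continued fractions [24].

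## 3. The Model

### 3.1 The sparse spiked Wishart matrix model

Let $X_{ij}=c_{ij}W_{ij}$ be an $M\times N$ matrix, with $M/N\to\alpha^2\in(0,\infty)$. The matrix $(c_{ij})$ is uniform among simple bipartite graphs with given row degrees $k_i\le k_{\max}$ and column degrees $s_j\le s_{\max}$. The empirical degree distributions converge in probability to $p_k$ and $p_s$, with $p_k(k_{\max})>0$ and $p_s(s_{\max})>0$. Put

$$a_{\rm r}=k_{\max}-1,\quad a_{\rm c}=s_{\max}-1,\quad \kappa_{\rm r}=\frac{\langle k(k-1)\rangle}{\langle k\rangle},\quad \kappa_{\rm c}=\frac{\langle s(s-1)\rangle}{\langle s\rangle}.$$

We assume $a_{\rm r}a_{\rm c}>1$.

The weights are i.i.d., of any sign, with $w=\operatorname{ess\,sup}|W|\in(0,\infty)$. The signal has i.i.d. entries with mean $\bar x$ and second moment $\sigma_x^2\in(0,\infty)$. Graph, weights and signal are independent. Eigenvalues are listed in decreasing order, eigenvectors satisfy $|v|^2=N$, and limits are in probability. Define

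$$\lambda_{\rm b}=w^2\left(\sqrt{a_{\rm r}}+\sqrt{a_{\rm c}}\right)^2 .\tag{2}$$

### 3.2 Cavity Methodology

The RDEs of [1] for the pairs $(\omega,h)$ and $(\sigma,\mu)$ are the joint identities in law

$$\omega=\lambda-\sum_{l=1}^{s-1}\frac{W_l^2}{\sigma_l},\qquad \sigma=1-\sum_{l=1}^{k-1}\frac{W_l^2}{\omega_l},\tag{3}$$

$$h=\theta qx+\sum_{l=1}^{s-1}\frac{W_l\mu_l}{\sigma_l},\qquad \mu=\sum_{l=1}^{k-1}\frac{W_lh_l}{\omega_l}.\tag{4}$$

Here $s$ and $k$ have the size-biased laws $sp_s(s)/\langle s\rangle$ and $kp_k(k)/\langle k\rangle$, and the indexed pairs are independent copies. For $\lambda\ge\lambda_{\rm b}$, iterating (3) from $\omega=\sigma=\infty$ converges to a positive solution (Appendix A), which we call *physical*. With this solution, and with $s\sim p_s$ in the first line, set

$$Q(\lambda)=\Big\langle\Big(\lambda-\sum_{l=1}^sW_l^2/\sigma_l\Big)^{-1}\Big\rangle,\tag{5}$$

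$$\varphi_{\rm r}(t)=e^{-t}\sum_{k\ge2}\frac{k(k-1)p_k(k)}{\langle k\rangle}\big\langle e^{tW^2/\omega}\big\rangle^{k-2},\qquad
\varphi_{\rm c}(t)=e^{-\lambda t}\sum_{s\ge2}\frac{s(s-1)p_s(s)}{\langle s\rangle}\big\langle e^{tW^2/\sigma}\big\rangle^{s-2}.$$

Our central object is the integral operator on $L^2(0,\infty)$ with kernel

$$\mathcal K_\lambda(t,t')=\sqrt{\varphi_{\rm r}(t)}\;\Theta(tt')\,\sqrt{\varphi_{\rm c}(t')},\qquad 
\Theta(y)=\big\langle WI_0(2W\sqrt y)\big\rangle=\sum_{n\ge0}\frac{\langle W^{2n+1}\rangle\, y^n}{(n!)^2}.\tag{6}$$

We also need $b(t)=\sqrt{\varphi_{\rm r}(t)}\,\langle (W/\omega)e^{tW^2/\omega}\rangle$ and

$$F(\lambda)=\sigma_x^2Q(\lambda)+\bar x^2\langle s\rangle\,\big(b,(1-\mathcal K_\lambda\mathcal K_\lambda^*)^{-1}b\big)_{L^2}.\tag{7}$$

The idea of the proof is as follows. Delete a small random fraction of the edges. Near the deleted edges, every outlier eigenvector is described by the outlier eigenspace of the remaining graph, which has dimension $o(N)$. So small a space cannot be correlated with the random way in which the deleted edges are joined up. The cavity fields at the two ends of an edge are therefore uncorrelated, and this reduces the problem to one on a tree.

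## 4. Main Results

**Result 4.1 (Bulk edge and noise outlier).** *The norm $\|\mathcal K_\lambda\|$ is continuous on $[\lambda_{\rm b},\infty)$, is strictly decreasing wherever it is positive, and tends to zero. If $\|\mathcal K_{\lambda_{\rm b}}\|>1$, let $\lambda_*$ be the unique solution of*

$$\|\mathcal K_{\lambda_*}\|=1\tag{8}$$

*and put $\lambda_0=\lambda_*$. Otherwise put $\lambda_0=\lambda_{\rm b}$. Then*

$$\lambda_1(J)\to\lambda_0,\qquad \lambda_j(J)\to\lambda_{\rm b}\quad\text{for every fixed }j\ge2 .$$

**Remark 4.1 (Simple criteria).** There is no noise outlier if $\langle W\rangle=0$, or if

$$\kappa_{\rm r}\kappa_{\rm c}\,\sup_{n\ge0}\big\langle (W/w)^{2n+1}\big\rangle^2\le\sqrt{a_{\rm r}a_{\rm c}}.\tag{9}$$

Both statements are proved in Appendix C. There is an outlier if $\langle s\rangle(\langle W^2\rangle+\kappa_{\rm r}\langle W\rangle^2)>\lambda_{\rm b}$, because the left side is the limiting Rayleigh quotient of the constant vector.

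**Result 4.2 (Outliers and overlaps).** *The function $F$ is the Stieltjes transform of a positive measure on $[0,\lambda_{\rm b}]\cup\{\lambda_0\}$. For $\theta>0$, list the roots of*

$$\theta F(\lambda)=1,\qquad\lambda>\lambda_{\rm b},\tag{10}$$

*and append $\lambda_*$ if it exists and is not a pole of $F$. The list has at most two members.*

1. *For fixed $j$, $\lambda_j(A)$ converges to the $j$-th largest member, or to $\lambda_{\rm b}$ if there are fewer than $j$ members.*
2. *The eigenvector $v$ belonging to a root $\lambda\ne\lambda_*$ satisfies*
$$\frac{\langle x,v\rangle^2}{N^2}\to q^2:=-\frac1{\theta^2F'(\lambda)}>0.\tag{11}$$
3. *The overlap tends to zero for the member $\lambda_*$ when it is not a root. It also tends to zero for eigenvalues converging to $\lambda_{\rm b}$, provided $\theta F(\lambda_{\rm b}+)\ne1$.*

*In particular, the top eigenvector has positive limiting overlap above*

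$$\theta_{\rm crit}=1/F(\lambda_0+),\tag{12}$$

*and vanishing overlap below it.*

**Remark 4.2 (Non-zero mean).** Suppose $\bar x\ne0$. If $W\ge0$ and $\lambda_*$ exists, then $\lambda_*$ is a pole of $F$ (Appendix D.2). Hence $\theta_{\rm crit}=0$, and a second outlier exists exactly when $\theta F(\lambda_{\rm b}+)>1$. If instead $\|\mathcal K_{\lambda_{\rm b}}\|<1$, then (7) is finite at $\lambda_{\rm b}$ and the threshold is positive.

**Remark 4.3 (Sparse signals).** Results 4.2 and 4.4 remain true if the law of $x_i$ depends on $N$, provided its first two moments converge to $\bar x$ and $\sigma_x^2$, and $\langle x^2\mathbf 1(x^2>\epsilon N)\rangle\to0$ for every $\epsilon>0$. This covers the Bernoulli-diluted signals of [5], whose expected support may diverge arbitrarily slowly.

**Result 4.3 (Eigenvector components).** *Let $\lambda\ne\lambda_*$ be a root of (10), and let $q>0$ be given by (11). Equations (3)–(4) have exactly one solution with physical $(\omega,\sigma)$ and square-integrable $(h,\mu)$. Orient the eigenvector so that $\langle x,v\rangle\ge0$. Then the empirical law of $(x_i,v_i)$ converges weakly, with its second moments, to the law of*

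$$\left(x,\ \frac{\theta qx+\sum_{l=1}^sW_l\mu_l/\sigma_l}{\lambda-\sum_{l=1}^sW_l^2/\sigma_l}\right),\qquad s\sim p_s.\tag{13}$$

*If $\lambda_*$ exists, the top eigenvector of $J$ has, up to sign, the same description with $\lambda=\lambda_*$, $q=0$ and a non-zero solution of (4). So does the top eigenvector of $A$ when $\theta<\theta_{\rm crit}$.*

**Result 4.4 (Bulk transition for centred signals).** *Let $\bar x=0$. The signal eigenvalue leaves the bulk at $\theta_{\rm b}$ and becomes the largest eigenvalue at $\theta_{\rm crit}$, where*

$$\theta_{\rm b}=\frac1{\sigma_x^2Q(\lambda_{\rm b})}>0,\qquad\theta_{\rm crit}=\frac1{\sigma_x^2Q(\lambda_0)}.\tag{14}$$

*We have $\theta_{\rm b}<\theta_{\rm crit}$ if and only if $\|\mathcal K_{\lambda_{\rm b}}\|>1$. Between the two thresholds, (11) gives the overlap of the second eigenvector. Moreover,*

$$\lim_{\theta\downarrow\theta_{\rm b}}q^2=\frac{\sigma_x^2Q(\lambda_{\rm b})^2}{|Q'(\lambda_{\rm b}+)|}.\tag{15}$$

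*This limit is zero if $\kappa_{\rm r}=a_{\rm r}$, $\kappa_{\rm c}=a_{\rm c}$ and $|W|=w$ almost surely. It is strictly positive in every other case.*

**Remark 4.4 (Comparison with [1]).** The threshold formula of [1] is correct if $\lambda_{\theta=0}$ is read as $\lambda_0$. Its overlap formula does extend to the second eigenvector. However, the vanishing of that overlap at $\theta_{\rm b}$ is special to the biregular case.

## 5. Special Cases

### 5.1 Truncated Poisson

**Result 5.1 (Truncated Poisson).** *Let $p_k$ and $p_s$ be truncated Poisson laws with $\langle k\rangle\langle s\rangle\le\sqrt{a_{\rm r}a_{\rm c}}$. Then $\lambda_1(J)\to\lambda_{\rm b}$. A centred signal has a single transition, at $\theta_{\rm b}=\theta_{\rm crit}$, and it is discontinuous. If also $W=1$ and $a_{\rm r}=a_{\rm c}=a$, then $\lambda_{\rm b}=4a$ and*

$$\frac{4a}{1+\dfrac{\langle s\rangle(1+\langle k\rangle/a)}{2a-2}}\le\sigma_x^2\,\theta_{\rm crit}\le4a-\langle s\rangle .\tag{16}$$

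For two parameter sets used in [1], with $\sigma_x^2=1$, this gives:

| Figure of [1] | $\langle s\rangle$ | $\langle k\rangle$ | cutoff | $\lim\lambda_1(J)$ | $\theta_{\rm crit}$ |
|---|---|---|---|---|---|
| 4 | 3 | 4 | 15 | 56 | between 48 and 53 |
| 6 | 4 | 3.2 | 30 | 116 | between 107 and 112 |

For the mean degrees of the second row and $N=4000$, Figures 2 and 7 of [1] report a noise outlier near $23.65$ and a threshold between $16$ and $20$. There is no conflict with those simulations. The edge (2) is produced by large subtrees of maximal degree, which are absent at such sizes (compare [13, 19]). The simulated values therefore describe a finite-size regime and not the limit.

### 5.2 Random Biregular

For a biregular graph with $W=1$, the variables $\omega$ and $\sigma$ are constants, and $\|\mathcal K_\lambda\|^2=a_{\rm r}a_{\rm c}/(\omega\sigma)$ (Appendix E). Equation (8) gives $\lambda_*=k_{\max}s_{\max}$, as it must. Result 4.1 then recovers the second-eigenvalue bound of [15], and Result 4.4 justifies the closed-form evaluation in [1].

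The intermediate phase also occurs for irregular graphs. Let $W=1$, and let the degrees on both sides be $4$ or $5$ with equal frequency. Then $\lambda_{\rm b}=16$, and Remark 4.1 gives $\lambda_*\ge20.5$. The overlap of the second eigenvector jumps at $\theta_{\rm b}$, and that of the first jumps at $\theta_{\rm crit}$.

## 6. Population Dynamics

The thresholds and overlaps above depend only on the laws of $\omega$ and $\sigma$. They can therefore be evaluated from the populations for (3), without populations for $(h,\mu)$ and without a search over $q$. The admissible range of $\lambda$ is sharp.

**Result 6.1 (Existence of positive populations).** *Equation (3) has a solution with $\omega,\sigma>0$ almost surely if and only if $\lambda\ge\lambda_{\rm b}$.*

A finite population that appears stable and positive below $\lambda_{\rm b}$ thus does not represent an exact positive solution. We report no numerical runs.

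## 7. Summary and conclusions

We have obtained the limiting phase diagram of the spiked sparse Wishart model for bounded degrees, bounded weights and signals of any mean. The noise has one outlier or none, according to whether $\|\mathcal K_{\lambda_{\rm b}}\|$ exceeds one. The single function $F$ then fixes the thresholds, the signal outliers and their overlaps.

The proofs give no rate of convergence, and they do not treat the overlap exactly at a transition. The main remaining problem is to describe the crossover from the finite-size regime of [1] to the limit found here.

## Appendix A. Preliminaries

### A.1 Conventions

By scaling, take $w=1$. Put $z=\sqrt\lambda$, $z_{\rm b}=\sqrt{a_{\rm r}}+\sqrt{a_{\rm c}}$ and $\Delta=\max(k_{\max},s_{\max})$. Let

$$B=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}.$$

The positive eigenvalues of $B$ are the square roots of those of $J$. Vertices have type $\tau\in\{{\rm r},{\rm c}\}$, and $\bar\tau$ is the opposite type. We write $d_i$ for the degree of $i$ and $m\sim\langle s\rangle N$ for the number of edges. For vectors on the vertices, $(f,f')=N^{-1}\sum_if_if'_i$ and $\|f\|^2=(f,f)$. The notation $[y]_L$ means $y$ clipped to $[-L,L]$, and "whp" means with probability tending to one.

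We condition on the degrees and generate the graph $G$ by matching row and column half-edges uniformly. Parallel edges are treated as distinct, with independent weights. The result is simple with probability bounded away from zero [25], so whp statements transfer to the model of Section 3.

A *branch* of type $\tau$ is a random rooted tree. Its root has $d-1$ children, where $d$ has the size-biased degree law of type $\tau$, and the children are roots of independent branches of type $\bar\tau$. The *full tree* is defined in the same way, except that its root has $d$ children with $d$ unbiased. Edges carry i.i.d. weights, and column vertices carry i.i.d. copies of $x$.

A function of a rooted graph is *local* if it depends only on a ball of fixed radius. For bounded local $f$, put $f_N(i)=f(G,i)$. Exploring the matching from one and from two uniform roots gives the standard law of large numbers

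$$\frac1N\sum_if_N(i)\to\alpha^2\,\mathbb E_{\rm r}f+\mathbb E_{\rm c}f,\tag{A.1}$$

where the expectations are over full trees. The limit measure is unimodular, that is, it satisfies the mass-transport principle [26].

### A.2 Cavity identities

On any graph with our degree and weight bounds, and for $z\ge z_{\rm b}$, define

$$g_{i\to j}^{-1}=z-\sum_{l\in\partial i\setminus j}W_{il}^2\,g_{l\to i},\qquad g_i^{-1}=z-\sum_{l\in\partial i}W_{il}^2\,g_{l\to i}$$

by iteration from zero. The iterates increase. By induction, for $i$ of type $\tau$,

$$z^{-1}\le g_{i\to j}\le\beta_\tau:=(z-\sqrt{a_\tau})^{-1}\le a_{\bar\tau}^{-1/2},\qquad g_i^{-1}\ge\sqrt{a_{\bar\tau}}-a_\tau^{-1/2}>0 .\tag{A.2}$$

In particular,

$$a_{\rm r}a_{\rm c}\,\beta_{\rm r}^2\beta_{\rm c}^2<1\qquad\text{for }z>z_{\rm b}.\tag{A.3}$$

Each $g$ is a series $\sum_nc_nz^{-n-1}$, where $c_n\ge0$ is the weight of closed walks of length $n$ in the corresponding tree of non-backtracking paths. The series converges at $z_{\rm b}$. Hence $g$ is continuous and decreasing on $[z_{\rm b},\infty)$, and

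$$\sum_{n\ge R}c_nz^{-n-1}\le C(z_{\rm b}/z)^R.\tag{A.4}$$

For a branch, write $g$ for the value at its root. The physical solution of (3) is $\omega=z/g$ on column branches and $\sigma=1/(zg)$ on row branches. For the root $o$ of a full tree, $Q(\lambda)=\mathbb E_{\rm c}g_o/z$. By (A.1) and the walk expansion, $Q$ is the Stieltjes transform of the limiting spectral law $\nu_0$ of $J$, and $Q(\lambda_{\rm b})<\infty$.

**Lemma A.1.** *If $(z-B)v=f$ and $u_{i\to j}=v_i-g_{i\to j}W_{ij}v_j$, then*

$$u_{i\to j}=g_{i\to j}\Big(f_i+\sum_{l\in\partial i\setminus j}W_{il}u_{l\to i}\Big),\qquad v_i=g_i\Big(f_i+\sum_{l\in\partial i}W_{il}u_{l\to i}\Big).\tag{A.5}$$

*Conversely, if $u$ solves the first equation and the second defines $v$, then $(z-B)v=f$ and $u_{i\to j}=v_i-g_{i\to j}W_{ij}v_j$.*

*Proof.* For the first claim, substitute $v_l=u_{l\to i}+g_{l\to i}W_{il}v_i$ into $zv_i=f_i+\sum_lW_{il}v_l$.

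For the converse, (A.5) gives

$$(1-W_{ij}^2g_{i\to j}g_{j\to i})\,v_i=u_{i\to j}+g_{i\to j}W_{ij}u_{j\to i},$$

and the same with $i$ and $j$ exchanged. The prefactor equals $g_{i\to j}/g_i>0$. Solving these two equations gives the formula for $u$. Inserting it in the second equation of (A.5) gives $(z-B)v=f$. ∎

### A.3 Outlier eigenvectors are spread out

**Lemma A.2.** *Fix $z_1>z_{\rm b}$ and $\zeta>0$. There is $\delta>0$ such that whp the following holds. For every spanning subgraph of $G$, with matrix $B'$ and spectral projector $P'=\mathbf 1(|B'|\ge z_1)$, and every set $T$ of at most $\delta N$ vertices,*

$$\|\mathbf 1_TP'\|\le\zeta.$$

*Consequently $\operatorname{rank}P'=o(N)$, and every unit vector $v$ in the range of $P'$ satisfies $\|v-[v]_L\|\le\zeta$ with $L=\delta^{-1/2}$.*

*Proof.* Fix $\eta>0$. The expected number of sets of $n$ vertices spanning at least $t=\lceil(1+\eta)n\rceil$ edges is, for $\Delta n<m$, at most

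$$\binom{M+N}{n}\binom{\Delta n}{t}\Big(\frac{\Delta n}{m}\Big)^t\le\big(C(n/N)^\eta\big)^n.$$

For small $\delta_0$, the sum over $n\le\delta_0N$ tends to zero. So whp every set $U$ of at most $\delta_0N$ vertices spans at most $(1+\eta)|U|$ edges.

By the max-flow min-cut theorem, each edge inside such a $U$ can be split between its endpoints so that every vertex receives total share at most $1+\eta$. On a share given to a vertex $i$ of type $\tau$, use

$$2|v_iv_j|\le\sqrt{a_{\bar\tau}}\,v_i^2+v_j^2/\sqrt{a_{\bar\tau}}.$$

After summing over edges, the coefficient of $v_i^2$ is at most

$$(1+\eta)\big(\sqrt{a_{\bar\tau}}-a_\tau^{-1/2}\big)+(a_\tau+1)a_\tau^{-1/2}\le z_{\rm b}+\eta\sqrt\Delta=:z_2 .$$

So every $B'$ restricted to $U$ has norm at most $z_2$. Choose $\eta$ with $z_2<z_1$.

If the $R$-neighbourhood of $T$ has at most $\delta_0N$ vertices, then

$$\|P'\mathbf 1_T\|\le z_1^{-R}\|B'^R\mathbf 1_T\|\le(z_2/z_1)^R.$$

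Choose $R$, and then $\delta$. Taking $T$ to be a single vertex gives $\operatorname{tr}P'\le\zeta^2(M+N)$. Taking $T=\{i:|v_i|>L\}$ gives the last claim. ∎

## Appendix B. The edge-deletion argument

Fix $z>z_{\rm b}$. Let $V_\epsilon$ be the spectral subspace of $B$ for $[z-\epsilon,z+\epsilon]$. With $u$ as in Lemma A.1, put

$$\ell_\tau(v)=\frac1m\sum_{i\text{ of type }\tau}\ \sum_{j\in\partial i}u_{i\to j}.$$

**Proposition B.1.** *There are $\epsilon,c>0$ such that whp every unit vector $v\in V_\epsilon$ satisfies $|\ell_{\rm r}(v)|+|\ell_{\rm c}(v)|\ge c$.*

*Proof.* Put $z_1=(z+z_{\rm b})/2$. We choose small $\zeta$, then large $L$ and $R$, then small $p$, and finally $\epsilon\le\min(\zeta,z-z_1)$. Constants $C$ depend on none of these parameters, and constants $C_R$ depend only on $R$. Throughout, $v\in V_\epsilon$ is a unit vector and $f=(z-B)v$, so $\|f\|\le\epsilon$.

**Step 1: a deterministic inequality.** For real numbers $y_1,\dots,y_d$ with sum $\Sigma$,

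$$\sum_j(\Sigma-y_j)^2=(d-1)\sum_jy_j^2+(d-2)\sum_jy_j(\Sigma-y_j).$$

Apply this at vertex $i$ with $y_j=W_{ij}u_{j\to i}$. By (A.5), $\Sigma-y_j=u_{i\to j}/g_{i\to j}-f_i$. Define $\Phi_{i\to j}=(d_i-2)/g_{i\to j}$ and

$$U_\tau=\frac1m\sum u_{i\to j}^2,\qquad Z_\tau=\frac1m\sum W_{ij}\,\Phi_{i\to j}\,u_{i\to j}\,u_{j\to i},$$

where both sums run over directed edges with $i$ of type $\tau$. Summing the identity over vertices gives

$$U_\tau\le\beta_\tau^2\big(a_\tau U_{\bar\tau}+|Z_\tau|+C\epsilon\big).$$

By (A.3), $U_{\rm r}+U_{\rm c}\le C(|Z_{\rm r}|+|Z_{\rm c}|+\epsilon)$. The second equation of (A.5) gives $\|v\|^2\le C(U_{\rm r}+U_{\rm c}+\epsilon^2)$. Therefore

$$1\le C\big(|Z_{\rm r}|+|Z_{\rm c}|+\epsilon\big).\tag{B.1}$$

**Step 2: deleted edges are a fair sample.** Delete each edge independently with probability $p$. Let $D$ be the deleted set and $B'$ the remaining matrix. Whp $|D|=(1+o(1))pm$.

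Let $H_e(y,y')$ be functions determined by the weighted graph $G$, with $|H_e(0,0)|\le C$ and $|\nabla H_e|\le C(1+|y|+|y'|)$. We claim that, uniformly over unit $v\in V_\epsilon$,

$$\frac1{pm}\sum_{e=ij\in D}H_e(v_i,v_j)-\frac1m\sum_{e=ij}H_e(v_i,v_j)\to0 .\tag{B.2}$$

To see this, fix $\eta>0$ and condition on $G$. By Lemma A.2, the unit sphere of $V_\epsilon$ has an $\eta$-net of size $e^{o(N)}$, and clipping at a fixed level moves each net point by at most $\eta$. For each clipped point, Hoeffding's inequality bounds the difference in (B.2) by $\eta$, except with probability $e^{-\Omega(N)}$. Passing from $v$ to the nearest clipped point changes both averages by at most $C\eta/p$. A union bound proves the claim, since $\eta$ is arbitrary.

Let $\|\cdot\|_D$ be the root mean square over the $2|D|$ deleted directed edges. By Lemma A.2, choose $L_0$ with $\|v-[v]_{L_0}\|\le\zeta$. Apply (B.2) to $y^2+y'^2$ and to $(|y|-L_0)_+^2+(|y'|-L_0)_+^2$. With $L=CL_0$, we obtain whp

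$$\|(B-B')v\|\le C\sqrt p,\qquad\|u\|_D\le C,\qquad\|u-[u]_L\|_D\le C\zeta.\tag{B.3}$$

Call a deleted edge *bad* if its $R$-neighbourhood in $G$ contains a cycle or an endpoint of another deleted edge, and *good* otherwise. By (A.1) and the bounded-differences inequality, the bad edges form whp a fraction at most $C_Rp+o(1)$ of $D$. Choose $p$ so that this fraction is below $\zeta^2/L^2$.

**Step 3: the fields at deleted edges have small entropy.** Let $P'=\mathbf 1(|B'|\ge z_1)$ and $S=\sum_{n<R}B'^nz^{-n-1}$. We have

$$v=S(z-B')v+(B'/z)^Rv,\qquad (z-B')v=(B-B')v+f.$$

The second identity and (B.3) give $\|(1-P')v\|\le C(\sqrt p+\epsilon)$. Put $y=(B'/z)^RP'v$. This vector lies in the range of $P'$ and has norm at most $C_R$. For $R$ large and then $\epsilon$ small,

$$\|v-y-S(B-B')v\|\le C(z_1/z)^R\sqrt p+C_R\,\epsilon\le\zeta\sqrt p.\tag{B.4}$$

At a good edge $ij$ we have $(S(B-B')v)_i=S_{ii}W_{ij}v_j$. By (A.4), $|S_{ii}-g_{i\to j}|\le\zeta$ for $R$ large. Hence (B.4) shows that the array $u_{i\to j}-y_i$, restricted to good edges, has $\|\cdot\|_D$-norm at most $C\zeta$.

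Take a $\zeta\sqrt p$-net $\mathcal N$ of the ball of radius $C_R$ in the range of $P'$. It can be chosen as a function of the surviving edges alone, and $|\mathcal N|=e^{o(N)}$ by Lemma A.2. Let $y'\in\mathcal N$ be nearest to $y$, and put

$$\tilde u_{i\to j}=[y_i']_L,\qquad \tilde\Phi_{i\to j}=\frac{d_i-2}{\max(S_{ii},1/z)}.$$

Both $\Phi$ and $\tilde\Phi$ are bounded by $C$, and they differ by at most $C\zeta$ on good edges. Clipping is $1$-Lipschitz. Using (B.3) and the bound on the fraction of bad edges, we conclude that

$$\|u-\tilde u\|_D+\|\Phi u-\tilde\Phi\tilde u\|_D\le C\zeta.\tag{B.5}$$

**Step 4: decoupling.** Condition on the surviving edges and their weights. The freed half-edges are then matched uniformly, with fresh i.i.d. weights. For a fixed $y'\in\mathcal N$, the values $\tilde u_{i\to j}$ and $\tilde\Phi_{i\to j}$ are fixed bounded numbers attached to the freed half-edge at $i$.

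Expose the pairs and their weights one at a time. Azuma's inequality shows that, except with probability $e^{-\Omega(N)}$,

$$\left|\frac1{|D|}\sum W_{ij}\tilde\Phi_{i\to j}\tilde u_{i\to j}\tilde u_{j\to i}-\langle W\rangle\Big(\frac1{|D|}\sum\tilde\Phi_{i\to j}\tilde u_{i\to j}\Big)\Big(\frac1{|D|}\sum\tilde u_{j\to i}\Big)\right|\le\zeta.$$

The sums run over deleted edges, with $i$ of type $\tau$. By a union bound, whp this holds for all $y'\in\mathcal N$ and both types.

Use (B.5) to remove the tildes, and (B.2) to return to averages over all edges. The first bracket is bounded by $C$, so

$$|Z_\tau|\le C|\ell_{\bar\tau}(v)|+C\zeta.$$

Now (B.1) gives $1\le C(|\ell_{\rm r}(v)|+|\ell_{\rm c}(v)|+\zeta)$. Take $\zeta=1/(2C)$. ∎

## Appendix C. The problem on the tree

For a branch of type $\tau$, let $\xi_\tau=z-\sum_{l=1}^{d-2}W_l^2g_l$. Here $d$ has law proportional to $d(d-1)$ times the degree law, and the $g_l$ come from independent branches of type $\bar\tau$. Then $\kappa_{\rm r}\mathbb Ee^{-t\xi_{\rm r}}=\varphi_{\rm r}(zt)$ and $\kappa_{\rm c}\mathbb Ee^{-t\xi_{\rm c}}=\varphi_{\rm c}(t/z)$.

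The dilation $(t,t')\mapsto(zt,t'/z)$ is unitary and preserves $tt'$. From now on we therefore write $\varphi_\tau(t)=\kappa_\tau\mathbb Ee^{-t\xi_\tau}$, and $\mathcal K$ for the kernel (6) built from these functions. By (A.2),

$$\xi_\tau\ge z-z_{\rm b}+\bar\xi_\tau,\qquad\bar\xi_\tau=\sqrt{a_{\bar\tau}}+a_\tau^{-1/2}.\tag{C.1}$$

### C.1 The Bessel operator

**Lemma C.1.** *The operator $\mathcal K$ is Hilbert–Schmidt, and its norm has the properties stated in Result 4.1. For $z>z_{\rm b}$, its second singular value is less than one. Condition (9) implies $\|\mathcal K\|\le1$ for all $z\ge z_{\rm b}$.*

*Proof.* Put $\eta=(a_{\rm r}a_{\rm c})^{-1/4}<1$. Then $\bar\xi_{\rm r}\bar\xi_{\rm c}=(\eta+\eta^{-1})^2>4$. Since $|\Theta(y)|\le e^{2\sqrt y}$, (C.1) gives a square-integrable majorant for the kernel, uniform in $z\ge z_{\rm b}$. Dominated convergence gives continuity, and decay as $z\to\infty$.

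Increasing $z$ multiplies $\mathcal K$ on both sides by functions with values in $(0,1)$. The norm of a compact operator is attained, so it decreases strictly if it is positive.

After a further dilation, we may assume that $\varphi_\tau(t)\le\kappa_\tau e^{-(\eta+\eta^{-1})t}$ for both types. Then

$$\mathcal K=\sqrt{\kappa_{\rm r}\kappa_{\rm c}}\;\mathsf m_{\rm r}\,\Gamma\,\mathsf D\,\Gamma^*\,\mathsf m_{\rm c}.$$

Here the $\mathsf m_\tau$ are multiplication operators of norm at most one, and $\mathsf D=\operatorname{diag}\langle W^{2n+1}\rangle$ acts on $\ell^2$. The map $\Gamma$ sends the $n$-th basis vector to $e^{-(\eta+\eta^{-1})t/2}t^n/n!$.

The operator $\Gamma\Gamma^*$ has kernel $e^{-(\eta+\eta^{-1})(t+t')/2}I_0(2\sqrt{tt'})$. The Hille–Hardy formula for Laguerre polynomials [28, Theorem 5.1] states that, for $0<\gamma<1$,

$$\sum_{n\ge0}\gamma^nL_n(y)L_n(y')=\frac{e^{-\gamma(y+y')/(1-\gamma)}}{1-\gamma}\,I_0\Big(\frac{2\sqrt{\gamma yy'}}{1-\gamma}\Big).$$

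Taking $\gamma=\eta^2$ and $y=(\eta^{-1}-\eta)t$ shows that $\Gamma\Gamma^*$ has eigenvalues $\eta^{2n+1}$, $n\ge0$.

The largest singular value $\mathsf s_1$ is submultiplicative. So is $\mathsf s_1\mathsf s_2$, which is the norm of the second exterior power. Therefore

$$\mathsf s_1(\mathcal K)\le\sqrt{\kappa_{\rm r}\kappa_{\rm c}}\,\|\mathsf D\|\,\eta,\qquad \mathsf s_1(\mathcal K)\,\mathsf s_2(\mathcal K)\le\kappa_{\rm r}\kappa_{\rm c}\,\eta^4\le1.$$

The first bound gives the claim about (9). For $z>z_{\rm b}$, (C.1) allows a strictly smaller $\eta$, so $\mathsf s_2^2\le\mathsf s_1\mathsf s_2<1$. ∎

### C.2 The linear recursion

Let $z>z_{\rm b}$. Let $\mathcal E$ be the space of pairs $u=(u_{\rm r},u_{\rm c})$ of square-integrable functions of a branch. Define $\mathcal Lu=g\sum_lW_lu_l$, where $u_l$ is $u$ evaluated on the $l$-th sub-branch. Independence of the sub-branches gives

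$$\mathbb E(\mathcal Lu)_\tau^2\le\beta_\tau^2\Big(a_\tau\mathbb Eu_{\bar\tau}^2+a_\tau^2\langle W\rangle^2(\mathbb Eu_{\bar\tau})^2\Big).\tag{C.2}$$

By (A.3), the square of $u\mapsto\mathcal L(u-\mathbb Eu)$ has norm less than one. So $1-\mathcal L$ is an invertible operator plus one of finite rank, and is Fredholm of index zero.

Put $e_y(t)=\langle We^{tW^2y}\rangle$ and $(\Theta f)(t)=\int_0^\infty\Theta(tt')f(t')\,dt'$. Termwise integration gives

$$\int_0^\infty\Theta(tt')\,e^{-t'/Y}dt'=Ye_Y(t)\qquad(Y>0).\tag{C.3}$$

For $0\le y\le a_\tau^{-1/2}$, take $Y=(\xi_\tau-W^2y)^{-1}$, multiply by $\kappa_\tau W$ and average:

$$\kappa_\tau\,\mathbb E[WYe_Y]=\Theta(\varphi_\tau e_y).\tag{C.4}$$

Let $\hat u_\tau(t)=\mathbb E[u_\tau e_g(t)]$. Single out one child of the root, and apply (C.4) with $y$ equal to its value of $g$. This gives

$$\widehat{(\mathcal Lu)}_\tau=\Theta(\varphi_\tau\hat u_{\bar\tau}).\tag{C.5}$$

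Since $\bar\xi_\tau>2a_\tau^{-1/2}$, the function $\sqrt{\varphi_\tau}\,e_y$ is in $L^2$, uniformly for complex $y$ near $[0,a_\tau^{-1/2}]$. Together with the majorant in Lemma C.1, this justifies the exchanges of integrals below.

**Lemma C.2.** *The kernel of $1-\mathcal L$ has dimension one if $\|\mathcal K\|=1$, and is zero otherwise.*

*Proof.* Suppose $u=\mathcal Lu$, and put $f_\tau=\sqrt{\varphi_\tau}\,\hat u_{\bar\tau}$. By (C.5),

$$f_{\rm r}=\mathcal Kf_{\rm c},\qquad f_{\rm c}=\mathcal K^*f_{\rm r}.\tag{C.6}$$

If $f=0$, then $\hat u_\tau(0)=\langle W\rangle\mathbb Eu_\tau=0$, and (C.2) and (A.3) force $u=0$. So the kernel embeds in the solution space of (C.6). By Lemma C.1, that space has dimension one if $\|\mathcal K\|=1$, and is zero otherwise.

Conversely, let $f\ne0$ solve (C.6). The functions $\psi_{\bar\tau}(y)=\int f_\tau\sqrt{\varphi_\tau}\,e_y\,dt$ are analytic near $[0,a_\tau^{-1/2}]$. They are not both identically zero. Otherwise their Taylor coefficients would give $\langle W^{2n+1}\rangle\int f_\tau\sqrt{\varphi_\tau}\,t^ndt=0$ for all $n$, and then $f=0$ by (C.6).

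Equations (C.4) and (C.6) give

$$\psi_{\bar\tau}(y)=\kappa_\tau\,\mathbb E[WY\psi_\tau(Y)],\qquad Y=(\xi_\tau-W^2y)^{-1}.\tag{C.7}$$

This says that $\psi(g)\in\mathcal E$ is fixed by $\mathcal L^*$. Since the index is zero, it remains to show that $\psi(g)\ne0$.

By analyticity, there is a least $n\ge0$ for which $\psi_\tau^{(n)}(g)$ is not almost surely zero for some type. Suppose $n\ge1$. Differentiate (C.7) $n$ times, and let $y$ have the law of $g$ on a branch of type $\bar\tau$. The law of $Y$ is then absolutely continuous with respect to that of $g$ on a branch of type $\tau$. So all terms containing lower derivatives of $\psi_\tau$ vanish. Since $\partial_yY=W^2Y^2$,

$$\|\psi_{\bar\tau}^{(n)}(g)\|_\infty\le a_\tau\beta_\tau^{2n+1}\|\psi_\tau^{(n)}(g)\|_\infty .$$

Combining the two types contradicts (A.3). Hence $n=0$. ∎

If $\langle W\rangle=0$, then (C.2) makes the kernel zero for every $z>z_{\rm b}$. So (8) has no solution above $\lambda_{\rm b}$, as claimed in Remark 4.1.

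### C.3 The limit operator

Let $\mathcal H$ be $L^2$ of the limit measure in (A.1). On it, define $(\mathcal Bf)(T,o)=\sum_{j\in\partial o}W_{oj}f(T,j)$. By unimodularity, $\mathcal B$ is bounded and self-adjoint.

**Lemma C.3.** *For $z>z_{\rm b}$, $\dim\ker(z-\mathcal B)=\dim\ker(1-\mathcal L)$.*

*Proof.* Lemma A.1 with $f=0$ maps $\ker(1-\mathcal L)$ injectively into $\ker(z-\mathcal B)$.

For the reverse inequality, let $n_0=\dim\ker(1-\mathcal L)$. This is also the codimension of $(1-\mathcal L)\mathcal E$. The formula for $\mathcal L$ defines a bounded operator on square-integrable functions of a directed edge of the whole tree, and this larger space contains $\mathcal E$.

Let $f$ be bounded and local, of radius less than $R$. Then $\mathcal L^R(gf)$ depends only on the branch behind the edge, so it lies in $\mathcal E$. If it equals $(1-\mathcal L)u'$ for some $u'\in\mathcal E$, then

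$$u=\sum_{n<R}\mathcal L^n(gf)+u'$$

solves $u=gf+\mathcal Lu$. By Lemma A.1, $f$ is then in the range of $z-\mathcal B$, and so is orthogonal to its kernel.

This imposes at most $n_0$ linear conditions on $f$. The orthogonal projection onto $\ker(z-\mathcal B)$ therefore has rank at most $n_0$ on the bounded local functions of radius less than $R$. These spaces increase with $R$ and have dense union. ∎

## Appendix D. Proofs of the main results

### D.1 The noise: Result 4.1

By (A.1), for bounded local $f$, the moments $(f_N,B^nf_N)$ converge to $(f,\mathcal B^nf)$. So the spectral measures converge weakly.

Fix $z>z_{\rm b}$, and let $\Pi$ be the projection onto $\ker(z-\mathcal B)$. By the portmanteau theorem, for every $\zeta>0$ and all sufficiently small $\epsilon$, whp

$$|(f_N,v)|\le\|\Pi f\|+\zeta\qquad\text{for all unit }v\in V_\epsilon.\tag{D.1}$$

By (A.4), each $\ell_\tau(v)$ is approximated, uniformly over unit $v$, by $(f^\tau_N,v)$ with $f^\tau$ bounded and local. Proposition B.1 thus provides fixed $f^{\rm r}$, $f^{\rm c}$ and $c>0$ such that, for all small $\epsilon$, whp

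$$|(f_N^{\rm r},v)|+|(f_N^{\rm c},v)|\ge c/2\qquad\text{for all unit }v\in V_\epsilon.\tag{D.2}$$

If $\|\mathcal K\|\ne1$, then $\Pi=0$ by Lemmas C.2 and C.3. Equations (D.1) and (D.2) then force $V_\epsilon=\{0\}$ whp, for small $\epsilon$.

If $\|\mathcal K\|=1$, the kernel is spanned by a unit vector $\Psi$. Take a bounded local $\tilde\Psi$ close to $\Psi$, and apply (D.1) to $f^\tau-(f^\tau,\Psi)\tilde\Psi$. Comparison with (D.2) shows that no unit vector of $V_\epsilon$ is orthogonal to $\tilde\Psi_N$. Hence $\dim V_\epsilon\le1$ whp, for small $\epsilon$. On the other hand, $\|(z-B)\tilde\Psi_N\|\to\|(z-\mathcal B)\tilde\Psi\|$, which can be made arbitrarily small. So $V_\epsilon\ne\{0\}$ whp, for every $\epsilon>0$.

Since $\|B\|\le\Delta$, a finite covering now gives the following, for every small $\epsilon>0$. Whp, $B$ has exactly one eigenvalue above $z_{\rm b}+\epsilon$ if $\lambda_*$ exists, and it converges to $\sqrt{\lambda_*}$. Otherwise $B$ has none.

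For the lower bound, recall that the infinite $(k_{\max},s_{\max})$-biregular tree has norm $z_{\rm b}$ [27]. Its balls therefore have norms tending to $z_{\rm b}$. By (A.1), for fixed $R$ and $\epsilon$, a positive fraction of vertices have as their $R$-ball such a tree with all $|W|\ge1-\epsilon$. On a tree, signs can be removed by a diagonal conjugation. Choosing $j$ disjoint, non-adjacent balls and using Cauchy interlacing gives $\lambda_j(B)\ge z_{\rm b}-o(1)$. ∎

### D.2 The spike: Result 4.2 and Remarks 4.2–4.3

**The spectral measure in the signal direction.** Write $x=\langle x\rangle\mathbf 1+y$ and condition on $J$. In $x^\top J^nx/N$, the cross term and the off-diagonal part of $y^\top J^ny/N$ have variance $O(1/N)$, because $\|J\|\le\Delta^2$. The diagonal part obeys the weak law of large numbers, by truncation. This holds also under the hypothesis of Remark 4.3.

Hence the spectral measure of $J$ in the direction $x/\sqrt N$ converges to

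$$\nu=(\sigma_x^2-\bar x^2)\nu_0+\bar x^2\nu_1,$$

where $\nu_1$ is the limit in the direction $\mathbf 1/\sqrt N$. By Result 4.1, these measures live on $[0,\lambda_{\rm b}]\cup\{\lambda_0\}$.

**Its Stieltjes transform is $F$.** Let $\lambda>\lambda_{\rm b}$ with $\lambda\ne\lambda_*$, so that $1-\mathcal L$ is invertible. Put $u=(1-\mathcal L)^{-1}(g\mathbf 1_{\rm c})$, where $\mathbf 1_{\rm c}$ is the indicator of type c. Lemma A.1 gives $v$ with $(z-\mathcal B)v=\mathbf 1_{\rm c}$. The column block of $(z-B)^{-1}$ is $z(\lambda-J)^{-1}$, so the transform of $\nu_1$ is $\mathbb E_{\rm c}v/z$.

Let $\chi(t)=\mathbb Ee^{-t/g}$, over column branches. Singling out one neighbour of the root in (A.5) gives

$$\mathbb E_{\rm c}v=\mathbb E_{\rm c}g_o+\langle s\rangle\int_0^\infty\chi\,\hat u_{\rm r}\,dt .$$

By (C.3) and (C.5),

$$\hat u_{\rm c}=\Theta\chi+\Theta(\varphi_{\rm c}\hat u_{\rm r}),\qquad \hat u_{\rm r}=\Theta(\varphi_{\rm r}\hat u_{\rm c}).$$

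With $\tilde b=\sqrt{\varphi_{\rm r}}\,\Theta\chi$, these equations say that $\sqrt{\varphi_{\rm r}}\,\hat u_{\rm c}=(1-\mathcal K\mathcal K^*)^{-1}\tilde b$. By symmetry of $\Theta$,

$$\int\chi\,\hat u_{\rm r}\,dt=\big(\tilde b,(1-\mathcal K\mathcal K^*)^{-1}\tilde b\big)_{L^2}.$$

By (C.3), $\tilde b(t)=zb(zt)$, with $b$ as in Section 3.2. Undoing the dilation yields (7).

**Eigenvalues.** Let $F_N(\lambda)=x^\top(\lambda-J)^{-1}x/N$. Then

$$\det(\lambda-A)=\det(\lambda-J)\,\big(1-\theta F_N(\lambda)\big).$$

Whp, the eigenvalues of $A$ in $\operatorname{Re}\lambda>\lambda_{\rm b}+\epsilon$ are therefore the zeros of the analytic function $(\lambda-\lambda_1(J))(1-\theta F_N(\lambda))$. The first factor is omitted when $\lambda_*$ does not exist.

This function converges locally uniformly, in probability. Near $\lambda_*$ this follows from the maximum principle. Hurwitz's theorem identifies the limits of its zeros with the list in Result 4.2. The list has at most two members, because $F$ is strictly decreasing on each side of its only possible pole. All other leading eigenvalues tend to $\lambda_{\rm b}$, because $A\succeq J$.

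**Overlaps.** The spectral measure of $A$ in the direction $x/\sqrt N$ gives mass $\langle x,v\rangle^2/N^2$ to each eigenvector $v$. Its transform is $F_N/(1-\theta F_N)$, so it converges to the measure with transform $F/(1-\theta F)$.

At a root of (10), the limit measure has mass $-1/(\theta^2F')$. It has no other mass above $\lambda_{\rm b}$. If $\theta F(\lambda_{\rm b}+)\ne1$, the transform stays bounded as $\lambda\downarrow\lambda_{\rm b}$, so there is no mass at $\lambda_{\rm b}$ either. Weak convergence and the eigenvalue count give parts 2 and 3, and (12) follows.

**Non-negative weights.** Suppose $W\ge0$ and $\lambda_*$ exists. The unit top eigenvector $v$ of $B$ can be taken non-negative, and $\|v\mathbf 1_{\rm c}\|^2=1/2$. Lemma A.2 with $\zeta=1/4$ gives

$$(v,\mathbf 1_{\rm c})\ge L^{-1}\big\|[v]_L\mathbf 1_{\rm c}\big\|^2\ge L^{-1}(2^{-1/2}-1/4)^2.$$

Thus $\nu_1$ has an atom at $\lambda_*$, which proves the claim about the pole in Remark 4.2. ∎

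### D.3 Eigenvector components: Result 4.3

Put $u=(1-\mathcal L)^{-1}(\theta q\,g\,x\mathbf 1_{\rm c}/z)$. Then $h=\omega u_{\rm c}$ and $\mu=z\sigma u_{\rm r}$ solve (4). Lemma A.1 gives $v_\infty\in\mathcal H$ with $(z-\mathcal B)v_\infty=\theta qx\mathbf 1_{\rm c}/z$. At a column root, $(x,v_\infty)$ has the law (13).

On the finite graph, the eigenvalue equation and Result 4.2 show that $\mathbf v=(Xv/z,v)$ satisfies

$$\|(z-B)\mathbf v-\theta qx\mathbf 1_{\rm c}/z\|\to0.$$

Take a bounded local $\tilde v$ within $\zeta$ of $v_\infty$. By (A.1) and truncation of $x$, the vector $\tilde v_N$ satisfies the same equation up to an error $C\zeta$, whp. By Result 4.1, $\|(z-B)^{-1}\|\le C$ whp. So $\|\mathbf v-\tilde v_N\|\le C\zeta$ whp. Applying (A.1) and letting $\zeta\to0$ gives the convergence.

For the last claim of the result, both eigenvectors give approximate eigenvectors of $B$ at its simple isolated eigenvalue. So does $\tilde\Psi_N$ of Appendix D.1. They therefore agree up to sign, normalisation and an arbitrarily small error.

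For uniqueness, realise any other solution as a stationary process $(g',u')$ on a branch [29]. The values $g'$ satisfy (A.2), so

$$|g'-g|\le\beta_\tau^2a_\tau\max_l|g'_l-g_l|.$$

Iterating and using (A.3) gives $g'=g$. The difference $u'-u$ then solves the homogeneous recursion, with i.i.d. sub-branches. The first paragraph of the proof of Lemma C.2 applies to it unchanged, and gives $u'=u$. ∎

### D.4 The bulk transition: Result 4.4

For $\bar x=0$ we have $F=\sigma_x^2Q$. All statements but the last then follow from Result 4.2 and $Q(\lambda_{\rm b})<\infty$.

Let $\Xi_\tau=\mathbb E(-\partial_zg)$ over branches of type $\tau$. It is finite for $z>z_{\rm b}$, by the walk expansion. Differentiating the recursion gives

$$-\partial_zg=g^2\Big(1+\sum_lW_l^2(-\partial_zg_l)\Big),\qquad\text{so}\qquad \Xi_\tau\le a_{\bar\tau}^{-1}\big(1+\kappa_\tau\langle W^2\rangle\,\Xi_{\bar\tau}\big).$$

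The same formula at the root of a full tree, with (A.2), shows that $Q'$ is bounded as $z\downarrow z_{\rm b}$ if and only if $\Xi_{\rm r}$ is. The inequality shows that $\Xi_{\rm r}$ is bounded whenever $\kappa_{\rm r}\kappa_{\rm c}\langle W^2\rangle^2<a_{\rm r}a_{\rm c}$.

This condition fails only if $\kappa_\tau=a_\tau$ for both types and $|W|=1$. In that case $g$ takes constant values $g_{\rm r}$ and $g_{\rm c}$, and $\gamma=g_{\rm r}g_{\rm c}$ solves

$$z^2\gamma=(1+a_{\rm r}\gamma)(1+a_{\rm c}\gamma).\tag{D.3}$$

At $z_{\rm b}$ this forces $a_{\rm r}a_{\rm c}\gamma^2=1$. The identities $\Xi_\tau=g_\tau^2(1+a_\tau\Xi_{\bar\tau})$ then give $\Xi_{\rm r}\to\infty$ as $z\downarrow z_{\rm b}$. ∎

## Appendix E. Special cases and positive populations

**Result 5.1.** For a truncated Poisson law, the size-biased degree minus one is Poisson with the same parameter and a cutoff lower by one. So $\kappa_{\rm r}\le\langle k\rangle$ and $\kappa_{\rm c}\le\langle s\rangle$, and (9) holds. Also $\kappa_\tau<a_\tau$, so the transition is discontinuous.

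Now take $W=1$, $a_{\rm r}=a_{\rm c}=a$ and $\lambda=4a$. By (A.2), $\omega\ge2a$ and $1/2\le\sigma\le1$. Hence $1/\sigma\le1+2(1-\sigma)$, which gives $\mathbb E(1/\sigma)\le1+\langle k\rangle/a$. The sum $Y=\sum_{l\le s}1/\sigma_l$ therefore satisfies

$$Y\le2a+2,\qquad\langle s\rangle\le\mathbb EY\le\langle s\rangle(1+\langle k\rangle/a).$$

Jensen's inequality gives $Q\ge1/(4a-\langle s\rangle)$. In the other direction,

$$\frac1{4a-Y}\le\frac1{4a}\Big(1+\frac{Y}{2a-2}\Big).$$

These two bounds are (16).

**The biregular norm.** Here $\xi_\tau=g_\tau^{-1}+g_{\bar\tau}$ is constant, so $\xi_{\rm r}\xi_{\rm c}=(\gamma^{1/2}+\gamma^{-1/2})^2$ with $\gamma=g_{\rm r}g_{\rm c}=1/(\omega\sigma)$. The factorisation in Lemma C.1 holds with $\eta=\gamma^{1/2}$, $\mathsf m_\tau=1$ and $\mathsf D=1$. Hence $\|\mathcal K\|^2=a_{\rm r}a_{\rm c}\gamma$. Setting $\gamma=1/(a_{\rm r}a_{\rm c})$ in (D.3) gives $\lambda_*=k_{\max}s_{\max}$.

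**Result 6.1.** Existence for $\lambda\ge\lambda_{\rm b}$ is shown in Appendix A.2.

Conversely, a positive solution requires $\lambda>0$. Realise it as a stationary process $g'>0$ on a branch. By induction from the leaves, the pivots of Gaussian elimination for $z-B$ on the branch cut at depth $R$ are at least $1/g'>0$. So $z-B$ is almost surely positive definite on every such truncation.

With positive probability, the truncation has maximal degrees and all $|W|\ge1-\epsilon$. As in Appendix D.1, its norm then approaches $z_{\rm b}$ when $R\to\infty$ and $\epsilon\to0$. Hence $z\ge z_{\rm b}$. ∎
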